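# Diffeological étale maps to orbifolds are local diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi proved that a diffeological étale space over a diffeological orbifold is an orbifold. We give a three-step proof directly from the definitions: pull back to a chart, intersect the translates of one open set, and divide by the group. The proof shows that the projection is a local diffeomorphism, and it extends to orbit spaces of compact Lie groups.

## 1. The theorem

For a smooth map π: E → X of diffeological spaces and a plot P: U → X, let

$$P^*E=\{(u,y)\in U\times E : P(u)=\pi(y)\},$$

with the subspace diffeology. Following Ahmadi [A, Definition 5.4], π is **diffeological étale** if the projection $P^*E\to U$ is a local diffeomorphism for every plot P. Such a map need not itself be a local diffeomorphism. For example, ℝ → ℝ/(ℤ+αℤ), with α irrational, is diffeological étale but nowhere locally injective [A, Example 6.1].

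A **diffeological n-orbifold** [IKZ] is a diffeological space in which every point has an open neighbourhood diffeomorphic to some U/G. Here G ⊂ GL(n,ℝ) is a finite group and U ⊂ ℝⁿ is open and G-invariant. Ahmadi also requires U to be connected [A, Definition 5.20], and we prove the result under that convention. No Hausdorff or countability condition is imposed.

**Theorem.** *Let X be a diffeological n-orbifold and π: E → X a diffeological étale map. Then:*

1. *π is a local diffeomorphism;*
2. *E is a diffeological n-orbifold.*

**Previous results.** Part 2 is the result that Ahmadi calls his main theorem [A, §5.1, Theorem 5.21]. His is the only earlier proof I know. It constructs charts for E using the theory of diffeological submersions, injections and unique lifts developed in that paper. Part 1 is stated there for manifold bases [A, Corollary 5.6(ii)]. It is not stated for orbifolds, although it can be extracted from his charts.

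**What is new.** The main contribution is the proof in §3. It uses none of that theory and quotes no theorem. Instead of lifting a chart through π, it identifies π as the quotient of an equivariant local diffeomorphism. Section 4 compares the two proofs, and §5 gives the extension to compact groups.

**Credit.** The pattern of the argument is familiar from algebraic geometry, where suitable equivariant étale maps descend to quotients. This is Deligne's idea of fixed-point reflecting maps (see [R, §3]), and it also underlies Luna's fundamental lemma [L]. No result from those sources is used.

## 2. Conventions

We use the standard definitions of diffeology [IZ]. A subset is *open* if its preimage under every plot is open. A *local diffeomorphism* maps some open neighbourhood of each point diffeomorphically onto an open set. The plots of a quotient Y/G are the parametrizations that lift locally to plots of Y.

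We need two immediate consequences of these definitions.

**(a)** *An injective local diffeomorphism is a diffeomorphism onto an open set.*

Its image is a union of open sets, on each of which the inverse is smooth. So the inverse is smooth, by the locality axiom for plots.

**(b)** *If G acts on Y and S ⊂ Y is open and invariant, then S/G is an open subspace of Y/G.*

A plot of Y/G takes values in S/G exactly where its local lifts take values in S. This shows that S/G is open, and also that its quotient and subspace diffeologies agree.

## 3. Proof of the theorem

Fix e ∈ E. Replace X by a model neighbourhood of π(e), and E by the preimage of that neighbourhood, which is open. Pullbacks along plots in the neighbourhood do not change. We may therefore assume that X = U/G, with quotient map q: U → X.

Let $Y=q^*E$, with projections p and k:

$$
\begin{array}{ccc}
Y & \xrightarrow{\ k\ } & E\\
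{\scriptstyle p}\big\downarrow & & \big\downarrow{\scriptstyle \pi}\\
U & \xrightarrow{\ q\ } & U/G.
\end{array}
$$

The group G acts on Y by the diffeomorphisms g(u,y) = (gu,y), and p is equivariant. Since q is a plot, p is a local diffeomorphism by hypothesis.

**Step 1: E = Y/G.** The smooth map k is onto, and its fibres are the G-orbits. Every plot Q of E lifts locally through k as (Q′,Q), where Q′ is a local lift of π∘Q through q. So k identifies Y/G with E as a diffeological space, and π is the map induced by p.

**Step 2: p is injective on an invariant neighbourhood of the orbit k⁻¹(e).** This orbit consists of finitely many points (u₁,e), …, (uₘ,e), with the uᵢ distinct. Choose disjoint open neighbourhoods Uᵢ of the uᵢ. Choose open neighbourhoods Sᵢ ⊂ p⁻¹(Uᵢ) of the points (uᵢ,e), on each of which p is injective. Then p is injective on S₁ ∪ … ∪ Sₘ, and hence on its subset

$$S=\bigcap_{g\in G} g\,(S_1\cup\dots\cup S_m).$$

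This set is invariant and contains the orbit. It is open because G is finite.

**Step 3: divide by G.** By (a), p is an equivariant diffeomorphism from S onto an invariant open set W ⊂ U. This map and its inverse both pass to the quotients, so

$$\pi\colon S/G\longrightarrow W/G$$

is a diffeomorphism. By Step 1 and (b), S/G is an open neighbourhood of e in E, and W/G is open in X. Thus π is a local diffeomorphism, and W/G is an orbifold model for E at e.

**Connected models.** To meet Ahmadi's convention, let C be the component of W containing u₁, and let H = {g ∈ G : gC = C}. Since G permutes the components of W, the natural map C/H → GC/G is a smooth bijection. Its inverse is smooth, because it is induced by the map given on each component gC by w ↦ [g⁻¹w]. By (b), GC/G is an open neighbourhood of π(e) in W/G. Hence e has an open neighbourhood diffeomorphic to C/H. ∎

## 4. Comparison with the original proof

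Ahmadi lifts a chart of X to a plot L of E and restricts L to a G-stable neighbourhood. He shows that the fibres of the restriction are the orbits of a point stabilizer, and that the restriction is a diffeological submersion. He then converts it into a chart. The table lists the auxiliary results this requires and explains why they are no longer needed.

| Ingredient in [A] | Its purpose there | Here |
|---|---|---|
| Existence and uniqueness of local lifts through π (Theorem 5.5, resting on the submersion and immersion theory of §§3–4) | To construct L and prove it invariant | Nothing is lifted through π. The set S is invariant by construction. |
| A quoted lemma on G-stable neighbourhoods | To pass from G to a point stabilizer | Steps 1–3 keep the whole orbit and the whole group. |
| The cancellation lemma (Lemma 5.15(1)) | To show that L is a diffeological submersion | Step 1 reads the diffeology of E off the pullback square. |
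| Openness of diffeological submersions, and the correspondence between invariant submersions and charts (Proposition 3.14 and §5.1) | To turn L into a chart | The chart is the quotient of an equivariant diffeomorphism. |

Sections 2 and 3 are the entire argument, including its prerequisites. The étale hypothesis enters once, for the single plot q.

## 5. Compact groups

This section is not needed for the theorem. Finiteness of G was used only in Step 2, where compactness suffices.

**Proposition.** *Let a compact Lie group G act smoothly on a Hausdorff manifold M. Then every diffeological étale map π: E → M/G is a local diffeomorphism.*

We use the tube lemma in Wallace's form [K, Chapter 5, Theorem 12]: if A and B are compact subsets of arbitrary topological spaces, then every open set of the product that contains A × B contains a product of open neighbourhoods of A and B.

*Proof.* Define Y, p and k as in §3, with M in place of U. Applying the hypothesis over each coordinate chart of M shows that p is a local diffeomorphism. So Y is a manifold, possibly neither Hausdorff nor second countable. The action of G on Y is smooth, hence continuous.

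Fix e ∈ E. The orbit K = k⁻¹(e) is compact, and p is injective on it. Every (a,b) ∈ K × K has a product neighbourhood in Y × Y that misses the set

$$\{(a',b') : a'\ne b',\ p(a')=p(b')\}.$$

If a = b, this follows from local injectivity of p. If a ≠ b, separate p(a) and p(b) in M. By the tube lemma, p is therefore injective on some open set T ⊃ K.

The set S = {y ∈ Y : Gy ⊂ T} is invariant and satisfies K ⊂ S ⊂ T. It is open, by the tube lemma applied to G × {y}. This replaces Step 2, and Steps 1 and 3 apply unchanged. ∎

The irrational torus of §1 shows that compactness cannot simply be dropped.
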